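\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tensor}{\otimes}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FT}{\mathfrak{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\ash}{\text{\textexclamdown}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Det}{Det}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Integration by Parts for the Feynman Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszulity of a cyclic operad determines the homology of its Feynman transform in genus zero. We show that a second invariant, the global dimension of the enveloping algebras of the Koszul dual operad, constrains this homology in every genus and for arbitrary local coefficients. Dimension one forces vanishing in a linear range. Dimension two forces at most exponential growth when the number of vertices is fixed. For operads with the PBW property, the homology in every genus is computed by a Koszul complex built from graphs with a single vertex. The proofs lift the integration by parts formula for Feynman integrals to a quasi-isomorphism.
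\end{abstract}

\maketitle

\section{Introduction}

Kaufmann and Ward \cite{KW} proved that every cubical Feynman category is Koszul. Thus operads, cyclic operads and modular operads all have explicit homotopy theories, and each has a bar construction. One then wants to know the homology of these bar constructions.

For operads this is the subject of Koszul duality \cite{GiK}. For modular operads the bar construction is dual to the Feynman transform \cite{GK98}, and much less is known. If $\cO$ is a cyclic operad, its bar construction as a modular operad is a complex $\FT_{g,n}(\cO)$ of graphs of genus $g$ with $n$ legs, graded by the number of vertices. Koszulity of $\cO$ says that the homology of $\FT_{0,n}(\cO)$ lies in a single degree. In higher genus this fails for $\Com$, $\Ass$ and $\Lie$, which yield commutative graph homology, the cohomology of moduli spaces of curves, and the cohomology of $\Out(F_g)$ respectively \cite{K93,CV}. This raises two questions:

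\begin{enumerate}
\item Which properties of a Koszul cyclic operad control the size and location of the homology of its Feynman transform?
\item Is there a Koszul complex which computes this homology in positive genus?
\end{enumerate}

The best known result bearing on the first question is Willwacher's theorem that the commutative graph complex is acyclic when there are few vertices \cite{Wil}. For the second, one-legged commutative graph homology is the Harrison homology of the Poisson operad \cite{Tur,Wil}. Both rest on features of the little disks operads. Ward \cite{Ward} treats a general modular operad by homotopy transfer, which encodes the homology in Massey products.

Here we give answers for general $\cO$ in terms of genus zero data. Let $\cP=\cO^!$ be the Koszul dual operad. Marking one input of each operation gives a twisted associative algebra $\partial\cP$, whose values on vector spaces are the enveloping algebras of free $\cP$-algebras. Let $\rho$ be its global dimension. For $\cO=\Com,\Ass,\Lie$ one finds $\rho=1,2,\infty$. We allow coefficients in any finite dimensional representation $R$ of $\Aut(F_g)$, required to factor through $\Out(F_g)$ when $n=0$. The trivial and determinant representations give the two usual sign conventions for graph complexes.

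\begin{theorem}\label{main}
Let $\cO$ be a binary Koszul cyclic operad and let $2g-2+n>0$.
\begin{enumerate}
\item If $\rho\leq 1$, then $H_v(\FT_{g,n}(\cO;R))=0$ for $v<g+n-2$.
\item If $\rho\leq 2$, there is a constant $C$, depending only on $\cO$, $v$ and $n$, such that
\[
\dim H_v(\FT_{g,n}(\cO;R))\leq C\,(g+1)^{C}\,\max\{1,\kappa(v+1)\}^{g}\,\dim R .
\]
Here $\kappa$ is the integer attached to $\cO$ in Definition \ref{rhodef}.
\item If $\cO$ has the PBW property, $\rho$ is arbitrary and $n\geq 1$, then $H_\ast(\FT_{g,n}(\cO;R))$ is the homology of a complex whose term in degree $v$ is
\[
\cO^{\ash}(v+1)\tensor_{S_{v+1}}W_{g,n-1}(v+1;R).
\]
The spaces $W$ are spanned by graphs with one vertex (Definition \ref{Wdef}), and the differential is that of the Koszul complex of $\cO$.
\end{enumerate}
\end{theorem}

The largest possible number of vertices is $2g-2+n$. So (1) confines the homology to the top $g+1$ degrees, for any number of legs. In Theorem \ref{exact} we show that the values $\rho=1,2$ are true thresholds for the spaces $W$: at a torsion-free level these spaces eventually vanish, grow exponentially or grow factorially according as $\rho\leq1$, $\rho=2$ or $\rho\geq3$. We do not prove lower bounds for the homology of $\FT_{g,n}$ itself. Nor is the additive constant in (1) optimal for $\Com$ in positive genus.

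The proof rests on one quasi-isomorphism, Lemma \ref{parts}. It cancels a univalent vertex against the contraction of its edge. This device is due to Kontsevich, who used it for $\Com$ in proving formality of the little disks \cite{K99,LV}. The new point is that for an arbitrary cyclic operad what survives the cancellation is a derivative, which can be resolved by free modules so that the argument repeats. The homological algebra of this derivative was developed by Khoroshkin \cite{Kh}. Dotsenko \cite{Do} used it to study wheeled bar constructions, whose graphs have genus at most one. Powell \cite{Po} proves a related acyclicity theorem for hairy graph complexes of unital cyclic operads. Section \ref{warm} presents the numerical version of our argument.

\subsection*{Conventions}
The ground field $k$ has characteristic $0$. A collection is a functor from finite sets and bijections to finite dimensional vector spaces. These spaces may carry an internal grading, which enters only through the Koszul sign rule; $\dim$ means total dimension. Operads satisfy $\cO(0)=0$ and $\cO(1)=k$. For a cyclic operad, $\cO((A))$ denotes the operations with flags labeled by $A$. The free group of rank $g$ is $F_g$, and $\Det(E)$ is the top exterior power of the span of a set $E$.

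\section{From Gaussian Integrals to Recursions.}\label{warm}

Let $f(t)=t+\cdots$ be a power series and let $S$ be its primitive vanishing at $0$. Write $\langle\varphi\rangle$ for the formal expectation of $\varphi$ with respect to $e^{-S/\hbar}dt$. It is a signed sum over connected Feynman graphs with one vertex labeled by $\varphi$, and the power of $\hbar$ records the genus. Integration by parts gives
\begin{equation}\label{SD}
\langle f\varphi\rangle=\hbar\langle\varphi'\rangle .
\end{equation}
Since $f$ is invertible under composition, we may write $f'=\sum_m x_mf^m/m!$ with $x_0=1$. Taking $\varphi=f^{s-1}$, we see that the coefficient $w_g(s)$ of $\hbar^g$ in $\langle f^s\rangle$ satisfies
\begin{equation}\label{rec}
w_g(s)=(s-1)\sum_{m\geq0}\frac{x_m}{m!}\,w_{g-1}(s-2+m)\qquad(g,s\geq1).
\end{equation}
Also $w_0(0)=1$, and $w_g(0)=w_0(s)=0$ for $g,s\geq1$. We take these conditions as the definition of $w_g(s)$. They imply $w_g(s)=0$ for $s>2g$, so the sum is finite.

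The generating series of the three classical operads give:
\smallskip
\begin{center}
\begin{tabular}{l|c|c|c}
 & $\Com$ & $\Ass$ & $\Lie$\\ \hline
$f$ & $e^t-1$ & $t/(1-t)$ & $-\log(1-t)$\\
$f'$ & $1+f$ & $(1+f)^2$ & $e^f$
\end{tabular}
\end{center}
\smallskip
They illustrate the three cases of the following lemma.

\begin{lemma}\label{growth}
Suppose all $x_m\geq0$ and let $d=\sup\{m: x_m\neq0\}$.
\begin{enumerate}
\item If $d\leq1$, then $w_g(s)=0$ for $g>s$.
\item If $d=2$ and $s\geq2$ is even, then $w_g(s)^{1/g}\to(s-1)x_2/2$ as $g\to\infty$.
\item If $d\geq3$, there is a $\delta>0$ such that $w_g(2)\geq\delta^g g!$ for infinitely many $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rec}, $w_g(s)$ is a sum over paths of $g$ steps from $s$ to $0$. A step from $a\geq2$ to $a-2+m$ has weight $(a-1)x_m/m!$. If $d\leq1$ every step goes down, which proves (1).

If $d=2$ no step goes up, and at most $s$ steps go down. So there are polynomially many paths, and all other steps have weight at most $(s-1)x_2/2$. This gives the upper bound in (2). The lower bound comes from the path which stays at $s$ and then takes $s/2$ steps with $m=0$.

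For (3) choose $m\geq3$ with $x_m\neq0$ and an even number $r$. Starting at $2$, take $r$ steps of type $m$, reaching $2q=2+r(m-2)$, and then $q$ steps of type $0$. This path has length $g=r+q$. Its weight is at least $(x_m/m!)^r\,r!\,q!$, and $r!\,q!\geq 2^{-g}g!$.
\end{proof}

We will see that \eqref{SD} is the Euler characteristic of a quasi-isomorphism. The series $f$ becomes $\cO$, regarded as a right module over itself. The expansion of $f'$ in powers of $f$ becomes a free resolution.

\section{Right Modules and Graph Complexes.}

\subsection{Right modules.}
We refer to \cite{Fr} for background. Right $\cO$-modules form an abelian category with an exact symmetric tensor product
\[
(M\tensor N)(A)=\bigoplus_{B\subset A}M(B)\tensor N(A\setminus B).
\]
Its unit is $k$, placed in arity $0$. Let $I$ be the module $k$ placed in arity $1$. The free module on a collection $Y$ is $Y\circ\cO=\bigoplus_m Y(m)\tensor_{S_m}\cO^{\tensor m}$. Every module $M$ has a minimal free resolution. Its $i^{th}$ term is generated by $\Tor_i^\cO(M,I)$, and it is finite in each arity.

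A binary quadratic operad is {\it Koszul} if the Koszul complex is a resolution of $I$. The $i^{th}$ term of this complex is $\cO^{\ash}(i+1)\tensor_{S_{i+1}}\cO^{\tensor(i+1)}$, where $\cO^{\ash}$ is the Koszul dual cooperad. Equivalently, the bar construction of $\cO$ has homology only on binary trees \cite{GiK,Fr}.

\subsection{The derivative.}
The derivative of a right module is $\partial M(A)=M(A\sqcup\{\bullet\})$, with $\cO$ acting at the inputs in $A$. It satisfies the Leibniz rule
\[
\partial(M\tensor N)\cong(\partial M\tensor N)\oplus(M\tensor\partial N).
\]

\begin{definition}\label{rhodef}
Let $X_j=\Tor_j^\cO(\partial\cO,I)$ and $x_{j,m}=\dim X_j(m)$. Set
\[
\rho=\sup\{m-j: x_{j,m}\neq0\},
\]
and let $\kappa$ be the minimal number of generators of $X_0(2)$ as a $k[S_2]$-module. We say $\cO$ has the {\it PBW property} if $\partial\cO$ is free, that is, if $X_j=0$ for $j>0$.
\end{definition}

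Khoroshkin \cite{Kh} shows that freeness of $\partial\cO$ is equivalent to the Poincar\'e--Birkhoff--Witt theorem for enveloping algebras of $\cO$-algebras, and that it holds for $\Com$, $\Ass$ and $\Lie$.

For any operad $\cP$, composition at $\bullet$ makes $\partial\cP$ an augmented associative algebra with respect to $\tensor$. Its {\it global dimension} is $\sup\{p:\Tor^{\partial\cP}_p(k,k)\neq0\}$. The next lemma reconciles Definition \ref{rhodef} with the introduction. Its proof follows the method of \cite{Kh}.

\begin{lemma}\label{gldim}
If $\cO$ is binary Koszul and $\cP=\cO^!$, then
\[
x_{j,m}=\dim\Tor^{\partial\cP}_{m-j}(k,k)(m).
\]
In particular $\rho$ is the global dimension of $\partial\cP$.
\end{lemma}

\begin{proof}
Let $\Omega\to\cO$ be the resolution by the cobar construction of $\cO^{\ash}$. The functor $\partial$ is exact, and $\Tor$ is invariant under quasi-isomorphisms of operads and modules. So $X_\ast\cong\Tor^{\Omega}_\ast(\partial\Omega,I)$.

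A tree in $\partial\Omega$ consists of the path from the root to $\bullet$ with trees grafted along it. Hence $\partial\Omega$ is a quasi-free right $\Omega$-module, generated by the trees all of whose vertices lie on this path. Therefore $X_\ast$ is the homology of the span of these trees, with the differential which splits a vertex into two vertices on the path. This is the cobar complex of the coalgebra $\partial\cO^{\ash}$.

A path with $p$ vertices and $m$ inputs other than $\bullet$ has homological degree $m-p$. The linear dual of $\cO^{\ash}$ is an operadic suspension of $\cP$. So the dual of our complex is the bar complex of $\partial\cP$, up to a shift and a sign twist in each arity.
\end{proof}

\subsection{Graph complexes.}
From now on $\cO$ is a cyclic operad. Graphs are connected and may have loops, multiple edges and numbered legs. Legs are not counted as edges. The genus is the first Betti number, and $F(u)$ is the set of flags at a vertex $u$.

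A {\it pointed graph} has a base vertex $\ast$ of arbitrary valence. Its other vertices, called {\it internal}, have valence at least $3$. Given a pointed graph $\Gamma$ of genus $g$ and a representation $R$ of $\Aut(F_g)$, put
\[
R(\Gamma)=k[\mathrm{Iso}(F_g,\pi_1(\Gamma,\ast))]\tensor_{\Aut(F_g)}R .
\]
Isomorphisms of graphs and contractions of non-loop edges induce isomorphisms of these spaces. If $R$ factors through $\Out(F_g)$, then $R(\Gamma)$ is canonically independent of the base vertex.

\begin{definition}
For a right $\cO$-module $M$ define
\[
\G_{g,n}(M;R)=\bigoplus_{\Gamma}\Big[\Det(E(\Gamma))\tensor R(\Gamma)\tensor M(F(\ast))\tensor\bigotimes_{u\neq\ast}\cO((F(u)))\Big]_{\Aut(\Gamma)},
\]
where the sum is over isomorphism classes of pointed graphs of genus $g$ with $n$ legs. The degree is the number of internal vertices. The differential is the sum of the contractions of non-loop edges. It uses the composition of $\cO$, or the action on $M$ if the edge meets $\ast$, and it removes the edge from the last position in $\Det(E(\Gamma))$. We set $\G_{g,n}=0$ if $g<0$ or $n<0$.
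\end{definition}

This complex is finite dimensional and involves only arities at most $2g+n$ of $M$. It is an exact functor of $M$, since the characteristic is $0$.

The complex $\FT_{g,n}(\cO;R)$ is defined by the same formula without a base vertex. All vertices have valence at least $3$ and are labeled by $\cO$, and the degree is the number of vertices. If $n\geq1$ the fundamental group is based at the end of the last leg. For trivial $R$, this is the linear dual of the Feynman transform \cite{GK98} of $\cO$ extended by zero to positive genus, up to regrading. For $R=\det$ it is the graph complex of \cite{K93,CV}.

\begin{definition}\label{Wdef}
Let $W_{g,n}(s;R)=H_0(\G_{g,n}(\cO^{\tensor s};R))$.
\end{definition}

Thus $W_{g,n}(s;R)$ is spanned by roses with $g$ petals and $n$ legs. Their flags are divided into $s$ numbered nonempty sets, each labeled by an operation of $\cO$. There is one relation for each labeled graph with a single internal vertex: the signed sum of the contractions of the edges joining that vertex to $\ast$ vanishes. For $\Com$ and a trivalent vertex this is Arnold's relation.

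\section{Global Dimension Bounds Graph Homology.}

In this section we prove Theorem \ref{main}. Sections \ref{ibp} and \ref{free} do not use Koszulity.

\subsection{Integration by parts.}\label{ibp}
Let $R'$ be the restriction of $R$ to the subgroup $\Aut(F_{g-1})\subset\Aut(F_g)$ given by $F_g=F_{g-1}\ast\mathbb{Z}$.

\begin{lemma}\label{parts}
For every right $\cO$-module $M$ there is a quasi-isomorphism
\[
\G_{g-1,n}(\partial M;R')\oplus\G_{g,n-1}(M;R)^{\oplus n}\stackrel{\sim}\longrightarrow\G_{g,n}(\cO\tensor M;R).
\]
\end{lemma}

\begin{proof}
The target is a direct sum over pairs $(\Gamma,A)$, where $A\subset F(\ast)$ is the nonempty set of flags labeled by the factor $\cO$. As a graded vector space it splits into four parts:
\begin{itemize}
\item $C^{loop}$, where $A$ is a single flag belonging to a loop;
\item $C^{leg}$, where $A$ is a single flag which is a leg;
\item $C^{int}$, where $A$ is a single flag, whose edge $e$ ends at an internal vertex;
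\item $C^{\geq2}$, where $|A|\geq2$.
\end{itemize}

Loops and legs are never contracted, so $C^{loop}$ and $C^{leg}$ are subcomplexes. Deleting the leg $A$ identifies $C^{leg}$ with $n$ copies of $\G_{g,n-1}(M;R)$.

In $C^{loop}$, call the other flag of the loop $\bullet$ and delete the loop. What remains is a pointed graph $\Gamma'$ of genus $g-1$, whose base is labeled by $\partial M$. The flag in $A$ orients the loop, so $\pi_1(\Gamma,\ast)=\pi_1(\Gamma',\ast)\ast\mathbb{Z}$ and $R(\Gamma)\cong R'(\Gamma')$ naturally. Placing the loop first in $\Det(E(\Gamma))$, we obtain an isomorphism of complexes $C^{loop}\cong\G_{g-1,n}(\partial M;R')$.

It remains to show that the quotient complex $C^{int}\oplus C^{\geq2}$ is acyclic. No contraction decreases $|A|$, so $C^{\geq2}$ is a subcomplex of this quotient. The component $C^{int}\to C^{\geq2}$ of the differential is the contraction of $e$, because contracting any other edge leaves $A$ unchanged. If $u$ is the internal endpoint of $e$, this contraction replaces $A$ by the set $A'$ of the other flags of $u$. It acts on labels by the isomorphism
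\[
\cO(1)\tensor\cO((F(u)))\cong\cO(A').
\]

Conversely, given $(\Gamma,A')$ with $|A'|\geq2$, we can move the flags of $A'$ to a new vertex and join that vertex to $\ast$ by a new edge. The new vertex has valence at least $3$. These two operations are inverse equivalences between the groupoids of pairs indexing $C^{int}$ and $C^{\geq2}$. They identify the labels, the orientation lines and the coefficients. So $C^{int}\to C^{\geq2}$ is an isomorphism, and the quotient is acyclic.
\end{proof}

\subsection{Analysis of free coefficients.}\label{free}
Let $Y_\ast\circ\cO\to M$ be a free resolution. Since $\G_{g,n}$ is exact, the finite double complex $\G_{g,n}(Y_\ast\circ\cO;R)$ gives a spectral sequence
\begin{equation}\label{ss}
E^1_{i,q}=\bigoplus_s Y_i(s)\tensor_{S_s}H_q(\G_{g,n}(\cO^{\tensor s};R))\ \Longrightarrow\ H_{i+q}(\G_{g,n}(M;R)).
\end{equation}
So we first study the modules $\cO^{\tensor s}$. Put
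\[
h_q(g,n,s)=\sup_{R\neq0}\ \frac{\dim H_q(\G_{g,n}(\cO^{\tensor s};R))}{\dim R}.
\]
This is finite, as the same ratio is bounded on chains. We set it to zero if an index is negative.

\begin{lemma}\label{freelem}
The numbers $h_q(g,n,s)$ have the following properties.
\begin{enumerate}
\item If $\rho\leq1$ and $h_q(g,n,s)\neq0$, then $g+n\leq s+q$.
\item Suppose $\rho\leq2$ and $s+q\leq N$. Put $\lambda=\max\{1,\kappa(N-1)\}$. Then
\[
h_q(g,n,s)\leq C(g+1)^{s+2q}\lambda^g
\]
for a constant $C$ independent of $g$.
\item If $\cO$ has the PBW property, then $h_q(g,n,s)=0$ for $q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=0$ the base has no flags, so the graph is a point. Hence $h_0(0,0,0)=1$, and all other $h_q(g,n,0)$ vanish. The three statements hold in this case.

Let $s\geq1$ and apply Lemma \ref{parts} to $M=\cO^{\tensor(s-1)}$. By the Leibniz rule, $\partial M$ is a sum of $s-1$ copies of $\partial\cO\tensor\cO^{\tensor(s-2)}$. Tensoring the minimal resolution of $\partial\cO$ with $\cO^{\tensor(s-2)}$ gives a free resolution of this module, with $j^{th}$ term
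\[
\bigoplus_m X_j(m)\tensor_{S_m}\cO^{\tensor(s-2+m)}.
\]
For an $S_m$-module $U$, the dimension of $X_j(m)\tensor_{S_m}U$ is at most $x_{j,m}\dim U$. When $(j,m)=(0,2)$ it is at most $\kappa\dim U$. So \eqref{ss} yields
\begin{equation}\label{ineq}
\begin{split}
h_q(g,n,s)\leq{}& n\,h_q(g,n-1,s-1)+(s-1)\,\kappa\, h_q(g-1,n,s)\\
&+(s-1)\sum_{(j,m)\neq(0,2)}x_{j,m}\,h_{q-j}(g-1,n,s-2+m).
\end{split}
\end{equation}
Each term on the right has a smaller value of $g+n$.

For (3), only $j=0$ occurs, so the claim follows by induction on $g+n$.

For (1), we have $\kappa=0$, and $x_{j,m}=0$ unless $m\leq j+1$. Suppose the left side of \eqref{ineq} is nonzero. Then so is some term on the right. By induction, either $g+n-1\leq s-1+q$, or
\[
g-1+n\leq(s-2+m)+(q-j)\leq s-1+q .
\]
In both cases $g+n\leq s+q$.

For (2), we have $x_{j,m}=0$ unless $m\leq j+2$, and only $j\leq q$ contributes. So the sum in \eqref{ineq} has finitely many terms, independently of $g$, and no term increases $s+q$. Consider $\mu=s+2q$. The first term lowers $\mu$ by $1$. The term indexed by $(j,m)\neq(0,2)$ changes $\mu$ by $m-2-2j$, which is negative. By induction on $\mu$, with $N$ fixed, we get
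\[
h_q(g,n,s)\leq\lambda\,h_q(g-1,n,s)+C'(g+1)^{\mu-1}\lambda^g
\]
for some $C'$ independent of $g$. Iterating in $g$ gives $h_q(g,n,s)\leq C'(g+1)^{\mu}\lambda^g$.
\end{proof}

In genus $0$ the inequality \eqref{ineq} has only its first term. Hence for any $\cO$ the exact functor $\G_{0,n}$ has no higher homology on free modules. Since $H_0(\G_{0,n}(M))=(M\circ_\cO I)(n)$, we recover the standard identification
\begin{equation}\label{tor}
H_i(\G_{0,n}(M))\cong\Tor_i^\cO(M,I)(n).
\end{equation}

\subsection{From pointed graphs to the Feynman transform.}
Suppose $n\geq1$ and $2g-2+n>0$. Ending the last leg in a univalent base vertex gives an isomorphism
\begin{equation}\label{legs}
\FT_{g,n}(\cO;R)\cong\G_{g,n-1}(I;R).
\end{equation}
Indeed, contraction of the new edge is zero, because operations of arity at least $2$ act by zero on $I$.

For graphs without legs we use the right module $L$ given by $L(A)=\cO((A))$ for $|A|\geq3$ and by zero otherwise. Part (2) of the next lemma is a form of the computation of cyclic homology in \cite{GK95}.

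\begin{lemma}\label{closed}
Let $g\geq2$ and let $R$ factor through $\Out(F_g)$.
\begin{enumerate}
\item $H_v(\FT_{g,0}(\cO;R))$ is a direct summand of $H_{v-1}(\G_{g,0}(L;R))$.
\item If $\cO$ is binary Koszul, then $\Tor_i^\cO(L,I)$ vanishes in arities greater than $i+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\G_{g,0}(L;R)$ is spanned by the graphs of $\FT_{g,0}(\cO;R)$ with one vertex marked. Forgetting the mark is a chain map. The map
\[
\Gamma\mapsto\sum_u(|F(u)|-2)\,(\Gamma,u)
\]
is a chain map in the other direction, because $|F(u)|-2$ is additive under contraction of an edge. Their composite on $\FT_{g,0}(\cO;R)$ is multiplication by $2g-2$. This proves (1).

For (2), let $L^+\supset L$ be the module which also contains $\cO((A))=k$ for $|A|=2$. The quotient $L^+/L$ is a direct summand of $I\tensor I$. By Koszulity its $\Tor_i$ lies in arity $i+2$. By the long exact sequence, it suffices to prove the same for $L^+$. We use \eqref{tor}. The cases $n\leq2$ are immediate, so let $n\geq3$.

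The complex $\G_{0,n}(L^+)$ is spanned by the labeled trees $T$ of $\FT_{0,n}(\cO)$ with a mark on a vertex, an edge or a leg. Filter it by the number of vertices of $T$. The associated graded differential moves the mark from an edge or leg to its endpoints. For fixed $T$, it is the cellular differential of $T$ relative to the ends of its legs. The relative homology of $T$ lies in dimension one. Taking the coefficients of the legs identifies it with $K=\ker(k^n\to k)$, where the map is summation.

Contracting an edge of $T$ does not change the coefficients of the legs. So the $E^1$ page is the complex $K\tensor\FT_{0,n}(\cO)$, graded by the number of vertices of $T$. Now $\FT_{0,n}(\cO)$ is the bar construction of $\cO$ in arity $n-1$, whose homology lies in degree $n-2$. Hence $\Tor_i^\cO(L^+,I)(n)=0$ unless $n=i+2$.
\end{proof}

\subsection{Conclusion of the proof.}
First let $n\geq1$. Apply \eqref{ss} to the Koszul resolution of $I$ and use \eqref{legs}. The terms contributing to $H_v(\FT_{g,n}(\cO;R))$ are
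\[
\cO^{\ash}(s)\tensor_{S_s}H_q(\G_{g,n-1}(\cO^{\tensor s};R)),\qquad s+q=v+1 .
\]
If $\rho\leq1$ and one of them is nonzero, Lemma \ref{freelem}(1) gives $g+n-1\leq v+1$. If $\rho\leq2$, Lemma \ref{freelem}(2) with $N=v+1$ bounds each of these finitely many terms. This proves (1) and (2) for $n\geq1$.

If $\cO$ has the PBW property, Lemma \ref{freelem}(3) shows that only the row $q=0$ of \eqref{ss} is nonzero. That row is obtained by applying the functor $H_0(\G_{g,n-1}(-;R))$ to the Koszul complex. This proves (3).

Now let $n=0$. Apply \eqref{ss} to the minimal resolution of $L$. By Lemma \ref{closed}, the terms contributing to $H_v(\FT_{g,0}(\cO;R))$ have $i+q=v-1$ and $s\leq i+3$. So they satisfy $s+q\leq v+2$. If $\rho\leq1$ and one of them is nonzero, then $g\leq v+2$. If $\rho\leq2$, we apply Lemma \ref{freelem}(2) with $N=v+2$. This completes the proof of Theorem \ref{main}. \qed

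\section{From Gaussian Integrals to Recursions Revisited.}

We now show that the numbers of Section \ref{warm} are dimensions of homology groups. Call $R$ {\it free on finite subgroups} if its restriction to each finite subgroup of $\Aut(F_g)$ is a free module. An example is $k[GL_g(\mathbb{Z}/3)]$. Indeed, the kernel of $\Aut(F_g)\to GL_g(\mathbb{Z}/3)$ is torsion-free, by \cite{BT} and Minkowski's lemma.

\begin{theorem}\label{exact}
Let $\cO$ be a cyclic operad with the PBW property, and define $w_g(s)$ by \eqref{rec} with $x_m=x_{0,m}$. If $R$ is free on finite subgroups, then $\G_{g,0}(\cO^{\tensor s};R)$ has homology only in degree $0$, and
\[
\dim W_{g,0}(s;R)=w_g(s)\dim R .
\]
Consequently $\dim W_{g,0}(s;R)/\dim R$ is described by Lemma \ref{growth} with $d=\rho$. It eventually vanishes if $\rho\leq1$, grows exponentially for even $s\geq2$ if $\rho=2$, and grows at least factorially along a subsequence for $s=2$ if $\rho\geq3$.
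\end{theorem}

\begin{proof}
The homology lies in degree $0$ by Lemma \ref{freelem}(3). So it suffices to compute Euler characteristics.

Let $\Gamma$ be a pointed graph without legs. An automorphism acting trivially on $\pi_1(\Gamma,\ast)$ has a lift to the universal cover fixing every preimage of $\ast$. This lift fixes the subtree spanned by those preimages, which is the whole cover because no internal vertex is univalent. So $\Aut(\Gamma)$ embeds in $\Aut(F_g)$, and $R(\Gamma)$ is a free $k[\Aut(\Gamma)]$-module.

Taking coinvariants therefore divides dimensions by $|\Aut(\Gamma)|$. It follows that
\[
\chi(\G_{g,0}(M;R))=\chi_g(f_M)\dim R,\qquad f_M=\sum_m\dim M(m)\frac{t^m}{m!},
\]
where $\chi_g$ is a linear functional depending on neither $M$ nor $R$.

Put $f=f_\cO$. Then $f_{\cO^{\tensor s}}=f^s$. Since $\partial\cO\cong X_0\circ\cO$, we also have $f_{\partial\cO}=\sum_m x_mf^m/m!$. The restriction $R'$ is again free on finite subgroups, so Lemma \ref{parts} gives
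\[
\chi_g(f^s)=(s-1)\sum_m\frac{x_m}{m!}\,\chi_{g-1}(f^{s-2+m})\qquad(g,s\geq1).
\]
The initial values agree with those of $w_g(s)$. Hence $\chi_g(f^s)=w_g(s)$.
\end{proof}

The classical operads represent the three cases, as Lemma \ref{gldim} shows. On a vector space $V$ one has
\[
\partial\Lie(V)=T(V),\qquad\partial\Ass(V)=T(V)\tensor T(V)^{op},\qquad\partial\Com(V)=\mathrm{Sym}(V).
\]
So $\rho=1$ for $\Com$, and Theorem \ref{main}(1) is Willwacher's vanishing theorem with arbitrary coefficients, up to an additive constant. For $\Ass$ we get $\rho=2$ and $\kappa=1$, and Theorem \ref{main}(2) applies to ribbon graph complexes. For $\Lie$ we get $\rho=\infty$, and only Theorem \ref{main}(3) applies.

There are many other operads with $\rho\leq1$. Recall that $\cP$ is {\it Nielsen--Schreier} if subalgebras of free $\cP$-algebras are free.

\begin{corollary}
Let $\cO$ be a binary Koszul cyclic operad such that $\cO^!$ is Nielsen--Schreier. Then $H_v(\FT_{g,n}(\cO;R))=0$ for $v<g+n-2$ and all $R$.
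\end{corollary}

\begin{proof}
Put $\cP=\cO^!$. By Umirbaev's criterion, recalled in \cite{DU}, the enveloping algebra $\partial\cP(V)$ of a free algebra in a Nielsen--Schreier variety is a free associative algebra. The Schur functor of $\Tor_p^{\partial\cP}(k,k)$ sends $V$ to $\Tor_p^{\partial\cP(V)}(k,k)$, so it vanishes for $p\geq2$. Thus $\rho\leq1$ by Lemma \ref{gldim}, and Theorem \ref{main}(1) applies.
\end{proof}

For example, the pre-Lie operad is Koszul \cite{CL} and Nielsen--Schreier \cite{DU}. Its Koszul dual $\mathsf{Perm}$ is anticyclic \cite{Ch}, so the operadic suspension of $\mathsf{Perm}$ is cyclic. Suspension changes neither Koszulity nor $\rho$. Hence the same vanishing holds for the graph complex of $\mathsf{Perm}$, although this operad lacks the PBW property \cite{Kh}.

\section{Outlook.}

Several problems remain open.

{\bf I.} Theorem \ref{exact} shows that the thresholds are sharp for the terms of the Koszul complex. It would be good to know when they are sharp for its homology. In particular, does $\rho\geq3$ force $H_v(\FT_{g,n}(\cO))$ to grow factorially in $g$ for some fixed $v$ and $n$?

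{\bf II.} When $\rho\leq1$, one can ask for the homology just above the vanishing line. For $\Com$ with trivial coefficients the first group is the Grothendieck--Teichm\"uller Lie algebra \cite{Wil}. With determinant coefficients it has recently been shown to be two dimensional \cite{NW}. We do not know what replaces these answers for $\mathsf{Perm}$.

{\bf III.} Lemma \ref{parts} uses only that a vertex can be pulled away from the base along an edge. It would be interesting to find which cubical Feynman categories in the sense of \cite{KW} admit such a formula, and what plays the role of $\rho$ for them.

\begin{thebibliography}{GK98}

\bibitem[BT]{BT} G. Baumslag and T. Taylor, {\it The centre of groups with one defining relator}, Math. Ann. 175 (1968).

\bibitem[Ch]{Ch} F. Chapoton, {\it On some anticyclic operads}, Algebr. Geom. Topol. 5 (2005).

\bibitem[CL]{CL} F. Chapoton and M. Livernet, {\it Pre-Lie algebras and the rooted trees operad}, Int. Math. Res. Not. (2001).

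\bibitem[CV]{CV} J. Conant and K. Vogtmann, {\it On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003).

\bibitem[Do]{Do} V. Dotsenko, {\it Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads}, arXiv:2311.18594.

\bibitem[DU]{DU} V. Dotsenko and U. Umirbaev, {\it An effective criterion for Nielsen--Schreier varieties}, Int. Math. Res. Not. (2023).

\bibitem[Fr]{Fr} B. Fresse, {\it Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004).

\bibitem[GK95]{GK95} E. Getzler and M. Kapranov, {\it Cyclic operads and cyclic homology}, in Geometry, Topology and Physics, International Press, 1995.

\bibitem[GK98]{GK98} E. Getzler and M. Kapranov, {\it Modular operads}, Compositio Math. 110 (1998).

\bibitem[GiK]{GiK} V. Ginzburg and M. Kapranov, {\it Koszul duality for operads}, Duke Math. J. 76 (1994).

\bibitem[KW]{KW} R. M. Kaufmann and B. C. Ward, {\it Koszul Feynman categories}, arXiv:2108.09251.

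\bibitem[Kh]{Kh} A. Khoroshkin, {\it PBW property for associative universal enveloping algebras over an operad}, arXiv:1807.05873.

\bibitem[K93]{K93} M. Kontsevich, {\it Formal (non)commutative symplectic geometry}, in The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem[K99]{K99} M. Kontsevich, {\it Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem[LV]{LV} P. Lambrechts and I. Voli\'c, {\it Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem[NW]{NW} F. Naef and T. Willwacher, {\it An odd version of the Grothendieck--Teichm\"uller Lie algebra and the odd Deligne--Drinfeld conjecture}, arXiv:2610.41766.

\bibitem[Po]{Po} G. Powell, {\it Cyclic operads, Koszul complexes, and hairy graph complexes}, arXiv:2512.20256.

\bibitem[Tu]{Tur} V. Turchin, {\it Hodge-type decomposition in the homology of long knots}, J. Topol. 3 (2010).

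\bibitem[Wa]{Ward} B. C. Ward, {\it Massey products for graph homology}, Int. Math. Res. Not. (2022).

\bibitem[Wi]{Wil} T. Willwacher, {\it M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).

\end{thebibliography}

\end{document}
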